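\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf \LARGE A short construction of free boundary saddle disks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{\noindent \emph{Mathematics Subject Classification}: 53A05, 53A10, 53C42. \\
\mbox{} \hspace{0.25cm} \emph{Keywords}: saddle surfaces, free boundary, cones}

\vspace*{5mm}

\begin{quote}
{\small
\noindent {\bf Abstract.}\hspace*{0.1cm}
We give a short proof of Cerezo's theorem that the unit ball of $\mathbb{R}^3$ contains infinitely many smooth, non-planar free boundary disks of non-positive curvature. Our disks are cut out of a single saddle surface which is a cone outside a compact set.
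}
\end{quote}

\section{Introduction}

By a theorem of Almgren \cite{A}, the equators are the only minimal spheres in $\mathbb{S}^3$. Gálvez, Mira and Tassi \cite{GMT} reached the same conclusion for analytic spheres that are merely \emph{saddle}, that is, whose principal curvatures satisfy $\kappa_1\kappa_2\leq 0$. Without analyticity there are counterexamples; see \cite{GMT,MM,P}.

There is a parallel theory in the closed unit ball $\mathbb{B}^3\subset\mathbb{R}^3$. A compact surface immersed in $\mathbb{B}^3$ is called \emph{free boundary} when its boundary lies on the sphere $\partial\mathbb{B}^3$ and the surface is orthogonal to the sphere there. Nitsche \cite{N} showed that the only minimal disks with this property are the equatorial ones. Cerezo \cite{Ce} recently found that this rigidity is lost for smooth saddle disks:

\begin{theorem}[Cerezo]\label{thm:main}
The ball $\mathbb{B}^3$ contains infinitely many non-equatorial, immersed, free boundary saddle disks of class $\mathcal{C}^\infty$.
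\end{theorem}

The construction in \cite{Ce} starts from a planar convex loop with two radial ends, called a \emph{ribbon}, and passes through each of its points a circle orthogonal to $\partial\mathbb{B}^3$. The main work is to make the resulting surface saddle. For this, the loop is shrunk and the horizontal sections of the surface are expanded in the shrinking parameter. The error terms must then be bounded by the curvature of the ribbon, which tends to zero where the loop joins the ends.

Here we give a proof that needs no expansions or estimates. It rests on the fact that a cone with vertex at the origin is orthogonal to every sphere centered there, so the circles can be dispensed with. We take a surface whose horizontal sections are \emph{exactly} homothetic, with ratio $f(v)$ at height $v$. Convexity of $f$ makes the surface saddle, and choosing $f(v)=|v|$ for $|v|\geq 1$ makes it a cone outside a compact set. Every large ball then cuts out a free boundary saddle disk. After rescaling, these disks form a continuum of pairwise non-congruent examples.

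The use of a convex loop with radial ends, swept vertically along curves that bend the opposite way, is due to Cerezo, and the horizontal sections of the loop part of his disks are already homothetic to leading order. Surfaces with homothetic parallel sections are a classical generalization of surfaces of revolution. The device of confining the curvature to a region outside which the surface is trivially saddle also appears in \cite[Section 3]{GMT}. No result of these papers is used in the proof.

The disks are defined in Section \ref{sec:2}, where we check that they are free boundary. In Section \ref{sec:3} we compute their curvature and deduce Theorem \ref{thm:main}.

\section{Construction of the free boundary disks}\label{sec:2}

We identify $\mathbb{R}^2$ with the plane $\{x_3=0\}\subset\mathbb{R}^3$ and write ${\bf e}_3=(0,0,1)$. Smooth means $\mathcal{C}^\infty$. Let us fix:
\begin{enumerate}
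\item A smooth, even, convex function $f:\mathbb{R}\to(0,\infty)$ with $f(v)=|v|$ for $|v|\geq 1$.
\item A smooth, simple, closed convex curve $C\subset\mathbb{R}^2$ that contains a line segment whose midpoint is the origin.
\end{enumerate}
For instance, $f$ can be the convolution of $|v|$ with an even, non-negative mollifier supported in $[-1,1]$, and $C$ can be the rounded square $\{f(x+2)+f(y+2)=4\}$. The latter is a non-minimal, hence regular, level set of a smooth proper convex function, and it contains the points $(s,-s)$ with $|s|\leq 1$.

Let $c:[0,L]\to C$ traverse $C$ once by arc length, with $c(0)=c(L)=0$, and put ${\bf e}:=c'(0)=c'(L)$. We attach two half-lines to $c$ by setting
$$
\gamma(u):=\begin{cases}
u\,{\bf e}, & u\leq 0,\\
c(u), & 0\leq u\leq L,\\
(u-L)\,{\bf e}, & u\geq L.
\end{cases}
$$
Since $C$ is straight near the origin, $\gamma$ is a smooth unit speed curve. Let $n(u)$ be its smooth unit normal in $\mathbb{R}^2$ that points out of $C$ for $u\in[0,L]$. The curvature $\kappa$ and the support function $h$ of $\gamma$ are given by $\gamma''=-\kappa n$ and $h=\langle\gamma,n\rangle$. They satisfy
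\begin{equation}\label{eq:signs}
\kappa\geq 0\ \text{ and }\ h\geq 0\ \text{ on } [0,L],\qquad \kappa=h=0\ \text{ outside } [0,L].
\end{equation}
Indeed, the convexity of $C$ gives $\kappa\geq0$ on $[0,L]$, as well as $\langle p-\gamma(u),n(u)\rangle\leq 0$ for all $p\in C$ and $u\in[0,L]$. Taking $p=0$ we get $h\geq0$. Outside $[0,L]$, the curve runs along a line through the origin.

\begin{definition}\label{def:psi}
Let $\psi:\mathbb{R}^2\to\mathbb{R}^3$ be the smooth map
$$
\psi(u,v):=f(v)\,\gamma(u)+v\,{\bf e}_3 .
$$
Put $Q:=[0,L]\times[-1,1]$ and $R_0:=\max_Q\|\psi\|$. For $R>R_0$, we set $\mathcal{D}_R:=\{\|\psi\|\leq R\}\subset\mathbb{R}^2$, and we denote by $\Sigma_R$ the surface parametrized by $\frac1R\psi:\mathcal{D}_R\to\mathbb{B}^3$.
\end{definition}

\begin{lemma}\label{lem:cone}
The map $\psi$ is an immersion, and its position vector is tangent to it at every point of $\mathbb{R}^2\setminus Q$.
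\end{lemma}

\begin{proof}
The vectors $\psi_u=f\gamma'$ and $\psi_v=f'\gamma+{\bf e}_3$ are linearly independent, because the first is horizontal and non-zero while the second is not horizontal. Both are orthogonal to the non-zero vector
\begin{equation}\label{eq:nu}
\nu:=n-f'h\,{\bf e}_3 ,
\end{equation}
and we have
$$
\langle\psi,\nu\rangle=\big(f(v)-vf'(v)\big)\,h(u).
$$
The first factor vanishes for $|v|\geq 1$, and the second for $u\notin[0,L]$.
\end{proof}

\begin{proposition}\label{pro:FB}
For every $R>R_0$, the surface $\Sigma_R$ is a smooth free boundary disk in $\mathbb{B}^3$.
\end{proposition}

\begin{proof}
A point where $\|\psi\|=R$ lies outside $Q$, so by Lemma \ref{lem:cone} there is a vector $X$ with $d\psi(X)=\psi$ at that point. The derivative of $\|\psi\|^2$ along $X$ is $2R^2\neq0$. Hence $\mathcal{D}_R$ is a smooth surface with boundary $\{\|\psi\|=R\}$. Along this boundary the position vector, which is normal to the sphere, is tangent to $\Sigma_R$. This is the free boundary condition.

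It remains to see that $\mathcal{D}_R$ is a disk. Since $f$ is positive, even and convex, the function
$$
\|\psi(u,v)\|^2=f(v)^2\|\gamma(u)\|^2+v^2
$$
increases with $|v|$. The maps $(u,v)\mapsto(u,tv)$, $t\in[0,1]$, therefore give a deformation retraction of $\mathcal{D}_R$ onto $I\times\{0\}$, where $I:=\{u: f(0)\|\gamma(u)\|\leq R\}$. Now $I$ contains $[0,L]$ because $R>R_0$, and outside $[0,L]$ we have $\|\gamma(u)\|={\rm dist}(u,[0,L])$. Thus $I$ is the interval $[-R/f(0),\,L+R/f(0)]$. It follows that $\mathcal{D}_R\subset I\times[-R,R]$ is a compact contractible surface, so it is diffeomorphic to a closed disk.
\end{proof}

\section{The sign of the curvature}\label{sec:3}

The second fundamental form of $\psi$ is diagonal in the coordinates $(u,v)$, so the curvature can be read off directly.

\begin{proposition}\label{pro:K}
The Gaussian curvature $K$ of $\psi$ is non-positive, vanishes outside $Q$, and is negative at some point.
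\end{proposition}

\begin{proof}
We have $\psi_{uu}=-f\kappa n$, $\psi_{uv}=f'\gamma'$ and $\psi_{vv}=f''\gamma$. So, by \eqref{eq:nu},
$$
\langle\psi_{uu},\nu\rangle=-f\kappa,\qquad
\langle\psi_{uv},\nu\rangle=0,\qquad
\langle\psi_{vv},\nu\rangle=f''h,
$$
and consequently
$$
K=-\,\frac{f(v)f''(v)\,\kappa(u)h(u)}{\|\nu\|^2\,\|\psi_u\times\psi_v\|^2}.
$$
The first two claims follow from \eqref{eq:signs}, since $f>0$, $f''\geq0$, and $f''=0$ outside $[-1,1]$.

For the last one, let $u_0\in(0,L)$ be a point where $\|\gamma\|$ attains its maximum over $[0,L]$. At this point $0\geq\frac12\big(\|\gamma\|^2\big)''=1-\kappa h$. As $f$ is not affine, there is also some $v_0$ with $f''(v_0)>0$. Then $K(u_0,v_0)<0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Let $R>R_0$. By Propositions \ref{pro:FB} and \ref{pro:K}, $\Sigma_R$ is a smooth free boundary saddle disk in $\mathbb{B}^3$. Since $Q\subset\mathcal{D}_R$, the minimum of its Gaussian curvature is $R^2\min_Q K$. This number is negative, so $\Sigma_R$ is not equatorial. It also determines $R$, so the disks $\Sigma_R$, $R>R_0$, are pairwise non-congruent. \qed

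\begin{remark}
Like the examples in \cite{Ce}, the disks $\Sigma_R$ have self-intersections, since $\psi(0,v)=\psi(L,v)$. They also contain planar pieces, and so are not analytic. Thus they do not decide the questions raised in \cite{Ce} on the existence of embedded, analytic or nowhere planar examples.
\end{remark}

\begin{thebibliography}{GMT}

\bibitem[A]{A} F.~J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. \textbf{84} (1966), 277--292.

\bibitem[Ce]{Ce} A. Cerezo, \emph{Free boundary saddle disks in the unit ball}, preprint (2025), arXiv:2511.02812.

\bibitem[GMT]{GMT} J.~A. Gálvez, P. Mira and M.~P. Tassi, \emph{Analytic saddle spheres in $\mathbb{S}^3$ are equatorial}, Math. Ann. (2024), arXiv:2303.17445.

\bibitem[MM]{MM} Y. Martinez-Maure, \emph{Contre-exemple à une caractérisation conjecturée de la sphère}, C. R. Acad. Sci. Paris Sér. I Math. \textbf{332} (2001), 41--44.

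\bibitem[N]{N} J.~C.~C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem[P]{P} G. Panina, \emph{New counterexamples to A.~D. Alexandrov's hypothesis}, Adv. Geom. \textbf{5} (2005), 301--317.

\end{thebibliography}

\end{document}
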